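\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sn}{\mathfrak s_{\delta}}
\newcommand{\cs}{\mathfrak c_{\delta}}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\uT}{\underline{\Theta}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a comparison theorem]{A short proof of the Pan--Yi
comparison theorem for submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C40, 53C20}
\keywords{Heintze--Karcher comparison theorem, intermediate Ricci curvature,
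index lemma, Willmore--Chen inequality}

\begin{abstract}
Pan and Yi proved a Heintze--Karcher-type comparison theorem for the normal
exponential map of an $n$-dimensional submanifold under a lower bound on the
$n$-Ricci curvature. We obtain their estimate, its monotonicity and its
equality case from one application of the classical index lemma. The point is
that the model Jacobi fields give more weight to tangent directions than to
normal ones. The proof uses neither a factorization of the Jacobian nor a
Riccati comparison, and it is valid up to the first focal point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed submanifold of Euclidean space cannot have small total curvature.
Fenchel \cite{F} showed this for space curves in 1929. In higher dimensions,
sharp lower bounds were found by Chern--Lashof \cite{CL} for the total absolute
curvature, and by Willmore \cite{Wi} and Chen \cite{Chen} for the total mean
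curvature. In 2020, Agostiniani--Fogagnolo--Mazzieri \cite{AFM} proved a
Willmore--Chen inequality for hypersurfaces in manifolds with nonnegative Ricci
curvature. As explained by Wang \cite{Wang} and Brendle \cite{Br}, it can also
be derived from the estimate for the Jacobian of the normal exponential map
that Heintze--Karcher \cite{HK} obtained in 1978.

In higher codimension, Heintze and Karcher assume a lower bound on the
sectional curvature. Later work replaces it with an intermediate condition. One
writes $\Ric^M_k\ge k\delta$ if
\[
\sum_{i=1}^k\sec^M(v,e_i)\ge k\delta
\quad\text{for all orthonormal } v,e_1,\dots,e_k .
\]
By averaging over subsets of size $k$, this implies $\Ric^M_l\ge l\delta$ for
$k\le l<\dim M$. For $\Sigma^n\subset M^{n+m}$ with $m\ge2$, Chahine \cite{Cha}
proved the Jacobian estimate with $k=\min\{n,m-1\}$, and Ji--Kwong \cite{JK}
proved the corresponding monotonicity for $\delta=0$. The codimension enters
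because the tangent and normal directions are estimated separately.

In 2026, Pan--Yi \cite[Theorem 1.1]{PY} showed that $k=n$ suffices in every
codimension. They factor the Jacobian into that of the ambient exponential map
and a determinant involving the Hessian of a squared distance function. They
then differentiate this Hessian with respect to the point from which distance
is measured, and apply Bishop's comparison theorems and the
arithmetic--geometric mean inequality. Lee--Wei \cite{LW} extended this method
to weighted manifolds. Kwong--Lee--Ricci \cite{KLR} estimated each of the two
factors by the index lemma, which gives a pointwise bound with curvature
remainders. In \cite[Section 2.3]{KLR} they also derive, by a scalar Riccati
comparison and without the factorization, a Jacobian estimate that suffices for
the Willmore--Chen inequality when $\Ric^M_n\ge0$.

The purpose of this paper is to show that the original argument of Heintze and
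Karcher proves the theorem of Pan and Yi, once a single sum is regrouped.

Let $\M^N_\delta$ be the space form of dimension $N$ and curvature $\delta$.
Let $\sn$ be the solution of $\sn''+\delta\sn=0$ with $\sn(0)=0$ and
$\sn'(0)=1$, and put $\cs:=\sn'$. For a unit normal vector $\xi$ at
$x\in\Sigma$, write
\[
\Theta(t):=\bigl|\det(\exp^\perp)_{*(x,t\xi)}\bigr|,
\]
let $\rho\in(0,\infty]$ be the first focal distance in the direction $\xi$, and
let $\kappa_1\le\dots\le\kappa_n$ be the principal curvatures in that
direction. Our conventions, fixed in Section \ref{sec:prelim}, are those of
\cite{PY}.

\begin{theorem}\label{thm:main}
Let $f:\Sigma^n\to M^{n+m}$ be an isometric immersion into a complete
Riemannian manifold, let $\xi$ be a unit normal vector at $x\in\Sigma$, and let
$\sigma(t):=\exp^\perp(x,t\xi)$. Let underlined symbols denote the same data
for an isometric immersion
$\underline f:\underline\Sigma^n\to\M^{n+m}_\delta$. Assume one of the
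following.

\smallskip
{\rm (i)} $\sec^M\ge\delta$, and $\kappa_i\le\uk_i$ for $1\le i\le n$.

\smallskip
{\rm (ii)} $\Ric^M_n\ge n\delta$,
$\langle\mathbf H(x),\xi\rangle\ge
\langle\underline{\mathbf H}(\underline x),\underline\xi\rangle$, and
$\underline\Sigma$ is umbilical for $\underline\xi$, that is,
$\uk_i=-\langle\underline{\mathbf H}(\underline x),\underline\xi\rangle$ for
$1\le i\le n$.

\smallskip
\noindent Then $\rho\le\ur$, the quotient $\Theta/\uT$ is non-increasing on
$(0,\rho)$, and
\begin{equation}\label{eq:main}
\Theta(t)\le\uT(t)=\Bigl(\frac{\sn(t)}{t}\Bigr)^{m-1}
\prod_{i=1}^n\bigl(\cs(t)+\uk_i\,\sn(t)\bigr)
\qquad\text{for }0<t\le\rho .
\end{equation}
Moreover, let $0<t_0\le\rho$ and $\uT(t_0)\ne0$; the latter is automatic if
$t_0<\rho$. Then equality holds in \eqref{eq:main} at $t_0$ if and only if
$\kappa_i=\uk_i$ for $1\le i\le n$ and every plane containing $\sigma'(r)$,
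$0\le r\le t_0$, has sectional curvature $\delta$.
\end{theorem}

Pan and Yi state the theorem up to a modified cut distance
$\tilde\tau_f(x,\xi)$. This never exceeds $\rho$, so our interval contains
theirs. Their statement of the equality case omits the condition
$\uT(t_0)\neq0$. This condition can fail only at the endpoint, where
\eqref{eq:main} then reads $0=0$, and Remark \ref{rem:endpoint} shows that it
cannot be dropped.

The idea is as follows. The index lemma bounds $(\log\Theta/\uT)'$ by an
expression containing a weighted sum of the sectional curvatures along
$\sigma$. In case (ii), the $n$ tangent directions have one weight $w$ and the
$m-1$ normal directions have another weight $w_0$. It is always true that
$w\ge w_0$. The sum is therefore $w_0$ times the Ricci curvature plus $w-w_0$
times an $n$-Ricci curvature, and the normal directions never have to be
estimated on their own.

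The use of the index lemma with model test fields, and case (i), are due to
Heintze--Karcher \cite{HK}, following Bishop \cite{BC}. Index form estimates
that retain the curvature integrals appear in \cite{Kw} and \cite{KLR}. What we
add is the regrouping \eqref{eq:regroup}. We know \cite[Section 2.3]{KLR} only
through its description in the introduction of that paper, and we do not
exclude that a related observation is used there in Riccati form.

For completeness we also recall how the two inequalities of
\cite[Theorems 1.2 and 1.5]{PY} follow. Their equality cases are separate
results, which we do not reprove. Let
$\mathrm{AVR}:=\lim_{r\to\infty}|B^M_p(r)|/|B^{\R^{n+m}}_0(r)|$, and let
$K^*(x)$ be the integral of $|\kappa_1\cdots\kappa_n|$ over the unit normal
sphere at $x$.

\begin{cor}\label{cor:ineq}
Let $\Sigma^n$ be a closed immersed submanifold of a complete noncompact
manifold $M^{n+m}$. Then
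\begin{align}
\int_\Sigma K^*\,d\mathrm{vol}_\Sigma
&\ge2\,\mathrm{AVR}\,|\mathbb S^{n+m-1}|
&&\text{if }\sec^M\ge0,\label{eq:CL}\\
\int_\Sigma|\mathbf H|^n\,d\mathrm{vol}_\Sigma
&\ge\mathrm{AVR}\,|\mathbb S^n|
&&\text{if }\Ric^M_n\ge0.\label{eq:WC}
\end{align}
\end{cor}

Section \ref{sec:prelim} fixes the notation and recalls the index lemma, with
its proof. Theorem \ref{thm:main} is proved in Section \ref{sec:comparison},
and Corollary \ref{cor:ineq} in Section \ref{sec:ineq}.

\section{Preliminaries}\label{sec:prelim}

Everything in this section is classical and needs no curvature assumption. Let
$h$ be the second fundamental form of $\Sigma$, let $\mathbf H:=\frac1n\tr h$,
and let $U\Sigma$ be the unit normal bundle. For $(x,\xi)\in U\Sigma$, the
Weingarten map is given by $\langle S_\xi v,w\rangle=-\langle h(v,w),\xi\rangle$.
Its eigenvalues are the $\kappa_i$, so
\begin{equation}\label{eq:trace}
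\kappa_1+\dots+\kappa_n=-n\langle\mathbf H(x),\xi\rangle .
\end{equation}
The normal bundle carries the metric induced by the normal connection
$D^\perp$. The first focal distance $\rho$ is the first positive zero of
$\Theta$, or $\infty$ if there is none.

A normal geodesic does not minimize the distance to a submanifold beyond its
first focal point \cite[Chapter 11]{BC}. The number $\tilde\tau_f(x,\xi)$ of
\cite{PY} is the limit, as $\varepsilon\to0$, of the time up to which $\sigma$
minimizes the distance to $f(B^\Sigma_x(\varepsilon))$. Hence
$\tilde\tau_f(x,\xi)\le\rho$.

Put $\ell:=n+m-1$. Choose a parallel orthonormal frame $E_1,\dots,E_\ell$ of
$(\sigma')^\perp$ such that $E_i(0)\in T_x\Sigma$ and
$S_\xi E_i(0)=\kappa_iE_i(0)$ for $i\le n$. We use it to regard fields
perpendicular to $\sigma'$ as $\R^\ell$-valued functions. Let $R(r)$ be the
symmetric matrix of $v\mapsto\bar R(v,\sigma')\sigma'$, where $\bar R$ is the
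curvature tensor of $M$. Its diagonal entries are $K_i:=\sec^M(\sigma',E_i)$.
Let $J$ be the matrix solution of
\begin{equation}\label{eq:J}
J''+RJ=0,\qquad
J(0)=\begin{pmatrix}I_n&0\\0&0\end{pmatrix},\qquad
J'(0)=\begin{pmatrix}S_\xi&0\\0&I_{m-1}\end{pmatrix}.
\end{equation}
The fields $Jy$ with $y\in\R^\ell$ constant are called \emph{$\Sigma$-Jacobi
fields}.

If $(x,\xi)$ moves in $U\Sigma$ with $\dot x=v$ and $D^\perp\xi=\eta$, then the
variation field of $\sigma$ is the Jacobi field with initial value $v$ and
initial derivative $S_\xi v+\eta$. Its value at time $r$ is the image under
$(\exp^\perp)_{*(x,r\xi)}$ of the vector with horizontal part $v$ and vertical
part $r\eta$. The unit radial vector is sent to $\sigma'(r)$. Therefore
\begin{equation}\label{eq:Theta}
\Theta(r)=r^{1-m}|\det J(r)|,\qquad\Theta(0)=1 .
\end{equation}

For a smooth field $Y\perp\sigma'$ on $[0,t]$ with $Y(0)\in T_x\Sigma$, the
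index form is
\[
I_t(Y):=\langle S_\xi Y(0),Y(0)\rangle
+\int_0^t\bigl(|Y'|^2-\langle RY,Y\rangle\bigr)\,dr .
\]

\begin{lem}[Index lemma, cf.\ \cite{BC,HK}]\label{lem:index}
Let $0<t<\rho$, and let $Y_1,\dots,Y_\ell$ be such fields with
$Y_1(t),\dots,Y_\ell(t)$ orthonormal. Then
\[
(\log|\det J|)'(t)\le\sum_{i=1}^\ell I_t(Y_i),
\]
with equality if and only if each $Y_i$ is a $\Sigma$-Jacobi field.
\end{lem}

\begin{proof}
Write $J(r)=\tilde J(r)\diag(I_n,rI_{m-1})$. Then $\tilde J$ is smooth and
invertible on $[0,t]$, and $\tilde J(0)=I_\ell$. If $Y(0)\in T_x\Sigma$, the
last $m-1$ entries of $\tilde J^{-1}Y$ vanish at $r=0$, so $Y=Jy$ with $y$
smooth on $[0,t]$. By \eqref{eq:J}, the matrix $J^{\top}J'-(J')^{\top}J$ is
constant and equal to zero. Hence
\[
|Y'|^2-\langle RY,Y\rangle=\langle J'y,Jy\rangle'+|Jy'|^2 .
\]
At $r=0$ we have $\langle J'y,Jy\rangle=\langle S_\xi Y(0),Y(0)\rangle$, so
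integration gives
\[
I_t(Y)=\langle J'J^{-1}Y,Y\rangle(t)+\int_0^t|Jy'|^2\,dr .
\]
The last integral vanishes exactly when $y$ is constant. Now sum over the $Y_i$
and use $\tr(J'J^{-1})=(\log|\det J|)'$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the model, the solution of \eqref{eq:J} is $\diag(a_1,\dots,a_\ell)$, where
\[
a_i:=\cs+\uk_i\,\sn\quad(i\le n),\qquad a_i:=\sn\quad(i>n).
\]
All the $a_i$ are positive on $(0,\ur)$, and \eqref{eq:Theta} gives the formula
for $\uT$ in \eqref{eq:main} for $0<t\le\ur$.

Fix $0<t<\min\{\rho,\ur\}$, and set
\[
Y_i(r):=\frac{a_i(r)}{a_i(t)}E_i(r),\qquad
w_i(r):=\frac{a_i(r)^2}{a_i(t)^2}\qquad(0\le r\le t).
\]
Since $a_i''=-\delta a_i$, an integration by parts gives
\[
I_t(Y_i)=\frac{a_i'(t)}{a_i(t)}+\frac{\kappa_i-\uk_i}{a_i(t)^2}
-\int_0^tw_i\,(K_i-\delta)\,dr ,
\]
where the middle term is absent for $i>n$. By Lemma \ref{lem:index} and
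\eqref{eq:Theta},
\begin{equation}\label{eq:key}
\Bigl(\log\frac{\Theta}{\uT}\Bigr)'(t)\le
\sum_{i=1}^n\frac{\kappa_i-\uk_i}{a_i(t)^2}
-\int_0^t\sum_{i=1}^\ell w_i\,(K_i-\delta)\,dr .
\end{equation}
We claim that the right-hand side is nonpositive.

\smallskip
$1^\circ$. In case (i) this holds term by term.

\smallskip
$2^\circ$. In case (ii), $a_1=\dots=a_n=:a$, so the first sum is nonpositive by
\eqref{eq:trace}. Next,
\[
(\sn/a)'=(\cs^2+\delta\sn^2)/a^2=1/a^2>0 ,
\]
so $\sn/a$ increases from $0$ on $[0,t]$. This means that
\[
w(r):=\frac{a(r)^2}{a(t)^2}\ \ge\ w_0(r):=\frac{\sn(r)^2}{\sn(t)^2}
\qquad(0\le r\le t).
\]
Since $\Ric^M_n\ge n\delta$, and hence also $\Ric^M_\ell\ge\ell\delta$, we get
\begin{equation}\label{eq:regroup}
\sum_{i=1}^\ell w_i\,(K_i-\delta)
=(w-w_0)\sum_{i=1}^n(K_i-\delta)+w_0\sum_{i=1}^\ell(K_i-\delta)\ \ge\ 0 .
\end{equation}
This proves the claim.

\smallskip
Thus $\Theta/\uT$ is non-increasing on $(0,\min\{\rho,\ur\})$. It tends to $1$
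at $0$, so $\Theta\le\uT$ on this interval. If $\ur<\rho$, continuity would
give $0<\Theta(\ur)\le\uT(\ur)=0$. Hence $\rho\le\ur$. The monotonicity and
\eqref{eq:main} follow, the endpoint $t=\rho<\infty$ by continuity.

Suppose that $\Theta(t_0)=\uT(t_0)\ne0$ with $0<t_0\le\rho$. Then $t_0<\rho$,
and $\Theta/\uT\equiv1$ on $(0,t_0]$ by monotonicity. The left-hand side of
\eqref{eq:key} therefore vanishes at $t_0$, which forces equality in
\eqref{eq:key}. By Lemma \ref{lem:index}, each $a_iE_i$ is a $\Sigma$-Jacobi
field on $[0,t_0]$. The Jacobi equation gives $RE_i=\delta E_i$ for all $i$, so
$R=\delta I_\ell$ on $[0,t_0]$. The initial conditions give $\kappa_i=\uk_i$
for $i\le n$. Conversely, if $R=\delta I_\ell$ on $[0,t_0]$ and
$\kappa_i=\uk_i$ for $i\le n$, then $J=\diag(a_1,\dots,a_\ell)$ on $[0,t_0]$ by
\eqref{eq:J}, and equality holds.
\end{proof}

\begin{rem}\label{rem:endpoint}
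If $t_0\le\rho$ and $\uT(t_0)=0$, then $t_0=\rho=\ur$ and both sides of
\eqref{eq:main} vanish. The rigidity conclusion can then fail, even when
$t_0=\tilde\tau_f(x,\xi)$.

Take $M=\R\times\mathbb S^2$, $\delta=0$, $n=1$ and $m=2$. Let $\gamma$ be a
unit speed great circle, and let $f(\theta):=(\sin\theta,\gamma(\cos\theta))$.
This is a unit circle in the flat, totally geodesic cylinder $\R\times\gamma$.
Let $\xi$ be its inward normal at $\theta=0$. Then $\kappa_1=-1$ and
$R=\diag(0,1)$, so $\Theta(t)=(1-t)(\sin t)/t$ on $(0,1]$. Every point of the
circle has distance $1$ from $\sigma(1)$, so $\tilde\tau_f(x,\xi)=\rho=1$. With
a unit circle in $\R^3$ and its inward normal as the model, both (i) and (ii)
hold, and $\Theta(1)=\uT(1)=0$. Yet the plane tangent to the factor
$\mathbb S^2$ contains $\sigma'$ and has curvature $1$.
\end{rem}

\section{Proof of inequalities \eqref{eq:CL} and \eqref{eq:WC}}\label{sec:ineq}

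This is the usual tube argument; compare \cite{HK,JK,PY}. For
$(x,\xi)\in U\Sigma$, put $\lambda_i:=\kappa_i$ in the case of \eqref{eq:CL},
and $\lambda_i:=-\langle\mathbf H(x),\xi\rangle$ in the case of \eqref{eq:WC}.
Apply Theorem \ref{thm:main} with $\delta=0$, taking as the model a quadratic
graph with $\uk_i=\lambda_i$. This gives
$\Theta(t)\le\prod_i(1+t\lambda_i)_+$ for $t\le\rho$, where
$b_+:=\max\{b,0\}$.

Fix $p\in f(\Sigma)$. A shortest geodesic to $f(\Sigma)$ shows that every point
of $B^M_p(r)$ has the form $\exp^\perp(x,t\xi)$ with $t\le\min\{r,\rho\}$. By
the area formula,
\[
|B^M_p(r)|\le\int_{U\Sigma}\int_0^rt^{m-1}\prod_{i=1}^n(1+t\lambda_i)_+
\,dt\,d\xi\,d\mathrm{vol}_\Sigma .
\]
Dividing by $r^{n+m}/(n+m)$ and letting $r\to\infty$, we obtain
\[
\mathrm{AVR}\,|\mathbb S^{n+m-1}|\le
\int_{U\Sigma}\prod_{i=1}^n(\lambda_i)_+\,d\xi\,d\mathrm{vol}_\Sigma .
\]

In the first case, the integrand equals $|\det S_\xi|$ if $S_\xi$ is positive
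definite and vanishes otherwise. At most one of $S_\xi$ and $S_{-\xi}$ is
positive definite, so \eqref{eq:CL} follows. In the second case,
\eqref{eq:WC} follows from the identity
\[
\int_{\mathbb S^{m-1}}\langle v,\xi\rangle_+^n\,d\xi
=\frac{\pi^{(m-1)/2}\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{n+m}2)}\,|v|^n
=\frac{|\mathbb S^{n+m-1}|}{|\mathbb S^n|}\,|v|^n\qquad(v\in\R^m),
\]
which one gets by integrating $\langle v,y\rangle_+^ne^{-|y|^2}$ over $\R^m$ in
polar and in Cartesian coordinates. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Sharp
geometric inequalities for closed hypersurfaces in manifolds with nonnegative
Ricci curvature}, Invent. Math. \textbf{222} (2020), 1033--1101.

\bibitem{BC} R. L. Bishop and R. J. Crittenden, \emph{Geometry of Manifolds},
Academic Press, New York, 1964.

\bibitem{Br} S. Brendle, \emph{Geometric inequalities and the
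Alexandrov--Bakelman--Pucci technique}, arXiv:2603.12025.

\bibitem{Cha} Y. K. Chahine, \emph{Volume estimates for tubes around
submanifolds using integral curvature bounds}, J. Geom. Anal. \textbf{30}
(2020); arXiv:1810.01935.

\bibitem{Chen} B.-Y. Chen, \emph{On a theorem of
Fenchel--Borsuk--Willmore--Chern--Lashof}, Math. Ann. \textbf{194} (1971),
19--26.

\bibitem{CL} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of
immersed manifolds}, Amer. J. Math. \textbf{79} (1957), 306--318.

\bibitem{F} W. Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener
Raumkurven}, Math. Ann. \textbf{101} (1929), 238--252.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with
applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{JK} M. Ji and K.-K. Kwong, \emph{Fenchel--Willmore inequality for
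submanifolds in manifolds with non-negative $k$-Ricci curvature},
arXiv:2507.07655.

\bibitem{Kw} K.-K. Kwong, \emph{Quantitative comparison theorems in Riemannian
and K\"ahler geometry}, arXiv:1904.08595.

\bibitem{KLR} K.-K. Kwong, J. Lee and F. Ricci, \emph{Jacobian estimates and
geometric inequalities under intermediate Ricci curvature}, arXiv:2609.13690.

\bibitem{LW} J. Lee and G. Wei, \emph{Fenchel--Willmore--Chen inequality under
lower bounds on weighted intermediate Ricci curvature}, arXiv:2608.01171.

\bibitem{PY} S. Pan and C. Yi, \emph{A comparison theorem with applications to
sharp geometric inequalities for submanifolds}, arXiv:2605.06074.

\bibitem{Wang} X. Wang, \emph{Remark on an inequality for closed hypersurfaces
in complete manifolds with nonnegative Ricci curvature}, Ann. Fac. Sci.
Toulouse Math. (6) \textbf{32} (2023), 173--178.

\bibitem{Wi} T. J. Willmore, \emph{Mean curvature of immersed surfaces}, An.
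\c{S}ti. Univ. ``Al. I. Cuza'' Ia\c{s}i Sec\c{t}. I a Mat. \textbf{14} (1968),
99--103.

\end{thebibliography}

\end{document}
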